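\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,booktabs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OZ}{\mathcal{Z}}
\newcommand{\rrr}{\mathsf{r}}
\newcommand{\ud}{\underline{d}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Reducible nested Hilbert schemes on surfaces]{Reducible nested Hilbert schemes of points on surfaces by counting equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

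\begin{document}

\begin{abstract}
Giovenzana, Giovenzana, Graffeo and Lella proved that five explicit nested Hilbert schemes of points on the affine plane are reducible, and that each acquires a generically non-reduced component when a subscheme of length one is added to the nesting. We give a short proof of this theorem that can be checked by hand. Reducibility comes from one application of Krull's height theorem, and non-reducedness is a formal consequence of reducibility. We also show that $\Hilb^{(1015,1153,1294)}\BA^2$ is reducible, which settles the remaining case of nestings of three subschemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ud=(d_1\leqslant\cdots\leqslant d_r)$ be a sequence of positive integers. The nested Hilbert scheme $\Hilb^{\ud}\BA^n$ parametrises the chains, or \emph{nestings},
\[
Z^{(1)}\subset\cdots\subset Z^{(r)}\subset\BA^n
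\]
of complex zero-dimensional subschemes of lengths $d_1,\ldots,d_r$. The nestings of reduced subschemes form an irreducible open subset of dimension $nd_r$, whose closure is the \emph{smoothable component}. This paper concerns the existence of other components, mainly for $n=2$.

\subsection{The geometry of nested Hilbert schemes on surfaces}
The scheme $\Hilb^{\ud}\BA^2$ is irreducible for $r=1$ by Fogarty \cite{Fog}, and for $r=2$ by Gangopadhyay, Rasul and Sebastian \cite{GRS}. Ryan and Taylor \cite{RT} found reducible examples with long nestings, and Ramkumar and Sammartano \cite{RS} found one with $r=5$. The value $r=4$ was reached by Giovenzana, Giovenzana, Graffeo and Lella in the first main theorem of \cite{GGGL}, which is Theorem 4.1 and Corollary 4.2 there. Our aim is a simpler proof of that theorem.

\begin{thm}[Theorem \ref{thm:five} and Corollary \ref{cor:nonred}]\label{A}
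Let $\ud$ be any of the sequences
\begin{enumerate}[\rm (a)]
\item $(454,491,527,565)$,
\item $(51,64,76,87,102)$,
\item $(21,30,38,45,51,61)$,
\item $(11,18,24,29,33,40,50)$,
\item $(3,8,12,18,24,29,34,43)$.
\end{enumerate}
Then $\Hilb^{\ud}\BA^2$ is reducible, and $\Hilb^{(1,\ud)}\BA^2$ has a generically non-reduced irreducible component.
\end{thm}

The case $r=3$ is left open in \cite{GGGL}, and again in \cite{GL}. A parameter count of the same elementary kind settles it. As far as we know, the following result is new.

\begin{thm}[Theorem \ref{thm:three} and Corollary \ref{cor:nonred}]\label{B}
For $\ud=(1015,1153,1294)$, the scheme $\Hilb^{\ud}\BA^2$ is reducible, and $\Hilb^{(1,\ud)}\BA^2$ has a generically non-reduced irreducible component.
\end{thm}

Thus, on the plane, all $r$-nested Hilbert schemes are irreducible if and only if $r\leqslant2$.

\subsection{The method}
As in \cite{GGGL}, we follow Iarrobino \cite{Iar72} and exhibit a family of nestings too large to lie in the boundary of the smoothable component. For Theorem \ref{A} we use the families of \cite{GGGL}. They consist of \emph{2-step ideals}, which lie between $\Fm^{j+2}$ and $\Fm^j$ for some $j$, where $\Fm$ is the ideal of the origin. These families and their numerical data are due to the authors of \cite{GGGL}. What changes is the proof that the families are large.

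In \cite{GGGL}, the dimension is estimated through the Bia{\l}ynicki--Birula decomposition and the unobstructedness of positive tangent vectors. The argument splits into cases according to the number of linear syzygies, and one case needs a normal form for syzygy matrices. It assumes the existence of a nesting with suitable Betti numbers, and such nestings are produced with \emph{Macaulay2}.

We instead parametrise nestings of \emph{vector subspaces}. They form a vector bundle over a product of flag varieties, and the condition of being ideals is the vanishing of one section of a vector bundle. Krull's theorem then applies as soon as this section has a zero, and a nesting of monomial ideals provides one.

\begin{thm}[Theorem \ref{thm:bound}]\label{C}
In any number of variables, every non-empty Hilbert stratum of nestings of 2-step ideals of consecutive orders has dimension at least the number $D$ defined in \eqref{eq:D}.
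\end{thm}

This is the bound of \cite[\S3.6]{GGGL}, with the hypotheses on syzygies and Betti numbers removed. For a single ideal in three variables, \v{S}ivic \cite{Siv} had already removed them, using commuting matrices and codimension estimates for determinantal varieties.

The second half of Theorem \ref{A} needs no information about the families.

\begin{thm}[Theorem \ref{thm:nonred}]\label{D}
If $\Hilb^{\ud}\BA^n$ is reducible, then $\Hilb^{(1,\ud)}\BA^n$ has a generically non-reduced irreducible component.
\end{thm}

The idea of obtaining non-reducedness by marking a point comes from \cite[Theorem 5]{GGGL0}, where it is applied to a generically reduced elementary component; see also Oszer \cite{Osz}. In \cite{GGGL}, that theorem is combined with the decomposition of a component into elementary ones. Our proof uses neither result, and rests on the flatness of the universal family.

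\subsection{Organisation of the content}
Section \ref{sec:prel} fixes the notation and recalls the dimension criterion. Theorem \ref{C} is proved in Section \ref{sec:2step}. Section \ref{sec:surf} contains the reducibility statements of Theorems \ref{A} and \ref{B}. In Section \ref{sec:nonred} we prove Theorem \ref{D}, which completes both. We do not treat the examples of \cite{GGGL} in dimension three and higher.

\section{Preliminary material}\label{sec:prel}

\begin{notation}
We put $R=\BC[x_1,\ldots,x_n]$ and $\Fm=(x_1,\ldots,x_n)$. The space of forms of degree $j$ is $R_j$, and $\rrr_j=\dim R_j$. For $n=2$ the variables are $x,y$, and $\rrr_j=j+1$. A \emph{generic point} of a scheme is the generic point of an irreducible component, that is, a point whose local ring has dimension zero.
\end{notation}

We use two standard facts about schemes of finite type over $\BC$.
\begin{enumerate}
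\item[(K)] On an irreducible variety $Y$, the zero locus of a section of a vector bundle of rank $e$ is either empty or of dimension at least $\dim Y-e$. This follows from Krull's height theorem \cite[Theorem 13.5]{Mat}.
\item[(F)] If $f\colon T\to S$ is flat with finite fibres, then $\dim\OO_{T,t}=\dim\OO_{S,f(t)}$ for all $t\in T$ \cite[Theorem 15.1]{Mat}. In particular, $t$ is a generic point if and only if $f(t)$ is.
\end{enumerate}

The scheme $\Hilb^{\ud}\BA^n$ represents the functor of nestings of closed subschemes of $\BA^n\times S$ that are finite and flat over $S$, of degrees $d_1,\ldots,d_r$ \cite[Theorem 4.5.1]{Ser}. We also write its closed points as chains of ideals $I^{(1)}\supset\cdots\supset I^{(r)}$. Suppose that a reduced scheme $W$ parametrises such chains, that all the ideals contain a fixed power $\Fm^N$, and that the spaces $I^{(i)}/\Fm^N$ form subbundles of $W\times R/\Fm^N$. Then the quotient bundles give flat families, and hence a morphism $W\to\Hilb^{\ud}\BA^n$. Both of our constructions are of this kind.

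Let $U\subset\Hilb^{\ud}\BA^n$ be the open locus where $Z^{(r)}$ is reduced. The variety of $d_r$-tuples of distinct points of $\BA^n$ maps onto $U$ with finite fibres, so $U$ is irreducible of dimension $nd_r$. The following criterion goes back to \cite{Iar72}.

\begin{lemma}\label{lem:criterion}
Let $d_r\geqslant2$, and let $\Sigma\subset\Hilb^{\ud}\BA^n$ be a non-empty constructible set of nestings supported at the origin. If $\dim\Sigma+n\geqslant nd_r$, then $\Hilb^{\ud}\BA^n$ is reducible.
\end{lemma}

\begin{proof}
The translates of $\Sigma$ by the vectors of $\BA^n$ are pairwise disjoint and do not meet $U$. So the complement of $U$ has dimension at least $\dim\Sigma+n\geqslant\dim U$. This is impossible for a non-empty open subset $U$ of an irreducible scheme of finite type.
\end{proof}

\section{Nestings of 2-step ideals}\label{sec:2step}

Fix $k,r\geqslant1$, put $b_0=\rrr_k$, and fix integers $a_i,b_i$ such that
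\begin{equation}\label{eq:range}
0\leqslant a_i\leqslant b_{i-1},\qquad 0\leqslant b_i\leqslant\rrr_{k+i},\qquad\text{for }i=1,\ldots,r.
\end{equation}
Let $H_{\underline a,\underline b}$ be the set of nestings of ideals $I^{(1)}\supset\cdots\supset I^{(r)}$ such that, for each $i$,
\begin{itemize}
\item $\Fm^{k+i+1}\subset I^{(i)}\subset\Fm^{k+i-1}$;
\item the projection of $I^{(i)}$ to $R_{k+i-1}$ has dimension $a_i$;
\item the intersection $I^{(i)}\cap R_{k+i}$ has dimension $b_i$.
\end{itemize}
This is the Hilbert stratum of \cite{GGGL}, with the value $a_i=0$ allowed. It lies in $\Hilb^{\ud}\BA^n$, where
\begin{equation}\label{eq:d}
d_i=\binom{k+i+n}{n}-a_i-b_i.
\end{equation}
We put $q_i=\rrr_{k+i}-b_i$ and
\begin{equation}\label{eq:D}
D=\sum_{i=1}^rD_i,\qquad D_i=a_i(b_{i-1}-a_i)+\bigl(b_i-(n-1)a_i\bigr)q_i.
\end{equation}

\begin{theorem}\label{thm:bound}
If $H_{\underline a,\underline b}$ is non-empty, then $\dim H_{\underline a,\underline b}\geqslant D$.
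\end{theorem}

\begin{proof}
Put $B_0=R_k$, and let $Y$ be the variety of all the following choices, for $i=1,\ldots,r$:
\begin{itemize}
\item a subspace $B_i\subset R_{k+i}$ of dimension $b_i$;
\item a subspace $A_i\subset B_{i-1}$ of dimension $a_i$;
\item a linear map $\varphi_i\colon A_i\to R_{k+i}/B_i$.
\end{itemize}
It is a vector bundle over a product of flag varieties. Hence it is irreducible, and
\[
\dim Y=\sum_{i=1}^r\bigl(b_iq_i+a_i(b_{i-1}-a_i)+a_iq_i\bigr).
\]
To a point of $Y$ we attach the vector subspaces
\[
I^{(i)}=\bigl\{f+g\ \big\vert\ f\in A_i,\ g\in R_{k+i},\ g\bmod B_i=\varphi_i(f)\bigr\}\oplus\Fm^{k+i+1}\ \subset R.
\]
They are nested, because
\[
I^{(i+1)}\subset A_{i+1}\oplus\Fm^{k+i+1}\subset B_i\oplus\Fm^{k+i+1}\subset I^{(i)}.
\]
For $\ell\in R_1$ we have $\ell(f+g)\equiv\ell f$ modulo $\Fm^{k+i+1}$. So $I^{(i)}$ is an ideal if and only if $R_1A_i\subset B_i$. Therefore the locus $W\subset Y$ where all the $I^{(i)}$ are ideals is the zero locus of the section, given by multiplication, of the vector bundle with fibre
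\[
\bigoplus_{i=1}^r\Hom_{\BC}\bigl(R_1\otimes A_i,\ R_{k+i}/B_i\bigr).
\]
This bundle has rank $n\sum_ia_iq_i$.

The morphism $W_{\mathrm{red}}\to\Hilb^{\ud}\BA^n$ is a bijection onto $H_{\underline a,\underline b}$. Indeed, starting from a nesting in $H_{\underline a,\underline b}$, one recovers $A_i$ as the projection of $I^{(i)}$ to $R_{k+i-1}$, then $B_i$ as $I^{(i)}\cap R_{k+i}$, and $\varphi_i$ from its graph $I^{(i)}/(B_i\oplus\Fm^{k+i+1})$. The inclusion $A_{i+1}\subset B_i$ holds because $I^{(i)}$ contains both $I^{(i+1)}$ and $\Fm^{k+i+1}$. Thus $W$ is non-empty, and (K) gives
\[
\dim H_{\underline a,\underline b}=\dim W\geqslant\dim Y-n\sum_{i=1}^ra_iq_i=D.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:plane}
Let $n=2$. If $a_i<b_i$ for all $i$, then $H_{\underline a,\underline b}$ is non-empty, of dimension at least $D$.
\end{corollary}

\begin{proof}
Let $L_j(c)\subset R_j$ be the span of the first $c$ monomials in the list $x^j,x^{j-1}y,\ldots,y^j$. Then $R_1L_j(c)\subset L_{j+1}(c+1)$. So the choice $A_i=L_{k+i-1}(a_i)$, $B_i=L_{k+i}(b_i)$, $\varphi_i=0$ is a point of $W$.
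\end{proof}

\section{Reducibility of nested Hilbert schemes of points on surfaces}\label{sec:surf}

In this section $n=2$.

\subsection{The five sequences}

\begin{theorem}\label{thm:five}
For each sequence $\ud$ in Theorem \ref{A}, the scheme $\Hilb^{\ud}\BA^2$ is reducible.
\end{theorem}

\begin{proof}
For $n=2$ we have $b_0=k+1$, and formulas \eqref{eq:d} and \eqref{eq:D} read
\[
d_i=\binom{k+i+2}{2}-a_i-b_i,\qquad D_i=a_i(b_{i-1}-a_i)+(b_i-a_i)(k+i+1-b_i).
\]
Take $k$ and the pairs $(a_i,b_i)$ from Table \ref{tab}. In each case \eqref{eq:range} holds, $a_i<b_i$ for all $i$, and $D+2=2d_r$. Corollary \ref{cor:plane} and Lemma \ref{lem:criterion} give the result.
\end{proof}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cc|c|cccccccc|c}
\toprule
&$k$&$i$&1&2&3&4&5&6&7&8&$D$\\
\midrule
(a)&29&$(a_i,b_i)$&(14,28)&(11,26)&(9,25)&(8,22)&&&&&\\
&&$d_i$&454&491&527&565&&&&&\\
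&&$D_i$&266&277&281&304&&&&&1128\\
\midrule
(b)&9&$(a_i,b_i)$&(5,10)&(4,10)&(4,11)&(5,13)&(6,12)&&&&\\
&&$d_i$&51&64&76&87&102&&&&\\
&&$D_i$&30&36&38&38&60&&&&202\\
\midrule
(c)&5&$(a_i,b_i)$&(2,5)&(1,5)&(1,6)&(2,8)&(4,11)&(6,11)&&&\\
&&$d_i$&21&30&38&45&51&61&&&\\
&&$D_i$&14&16&19&20&16&35&&&120\\
\midrule
(d)&3&$(a_i,b_i)$&(1,3)&(0,3)&(0,4)&(1,6)&(3,9)&(5,10)&(6,10)&&\\
&&$d_i$&11&18&24&29&33&40&50&&\\
&&$D_i$&7&9&12&13&9&20&28&&98\\
\midrule
(e)&1&$(a_i,b_i)$&(1,2)&(0,2)&(0,3)&(0,3)&(0,4)&(1,6)&(3,8)&(4,8)&\\
&&$d_i$&3&8&12&18&24&29&34&43&\\
&&$D_i$&2&4&6&9&12&13&14&24&84\\
\bottomrule
\end{tabular}
\medskip
\caption{The dimension counts. The values of $k$ and $(a_i,b_i)$ are those of \cite[\S4]{GGGL}.}\label{tab}
\end{table}

\subsection{Nestings of three subschemes}
This subsection is not needed for Theorem \ref{A}. We use ideals lying between $\Fm^{k+3}$ and $\Fm^k$, and we separate them by powers of $\Fm$ so that they are automatically nested. This device also appears in \cite[\S3.2]{GGGL}; compare \cite{RS}. The dimension in the next lemma is a special case of Iarrobino's formula for Hilbert strata in two variables \cite{Iar77}, but a direct proof is short.

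\begin{lemma}\label{lem:3step}
Let $k,a\geqslant1$ satisfy $3(a-1)\leqslant k$. There is a family of pairwise distinct ideals $\Fm^{k+3}\subset I\subset\Fm^k$ of colength $\binom{k+4}{2}-6a$, parametrised by a non-empty open subset of an affine space of dimension $a(3k+6-6a)$.
\end{lemma}

\begin{proof}
The space $M=\Fm^k/\Fm^{k+3}$ has a basis of $3k+6$ monomials. Put $u_j=x^{k-3j}y^{3j}$ for $0\leqslant j<a$, and let $\mu$ range over $1,x,y,x^2,xy,y^2$. The $6a$ monomials $\mu u_j$ are distinct, since the exponent of $y$ in $\mu u_j$ determines $j$. Let $N\subset M$ be the span of the other $3k+6-6a$ monomials. For $g=(g_0,\ldots,g_{a-1})\in N^{a}$, put
\[
I_g=(u_0+g_0,\ldots,u_{a-1}+g_{a-1})+\Fm^{k+3}.
\]
The space $I_g/\Fm^{k+3}$ is spanned by the $6a$ elements $\mu(u_j+g_j)$. The condition that they map to a basis of $M/N$ is open, and it holds at $g=0$. On this open set the spaces $I_g/\Fm^{k+3}$ form a subbundle of rank $6a$, which gives the colength, and $M=N\oplus I_g/\Fm^{k+3}$. The component of $u_j$ in $N$ is $-g_j$, so $I_g$ determines $g$.
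\end{proof}

\begin{theorem}\label{thm:three}
The scheme $\Hilb^{(1015,1153,1294)}\BA^2$ is reducible.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:3step} three times, with the following values.
\[
\begin{array}{c|cc|cc}
&k&a&\text{colength}&\text{dimension}\\\hline
I^{(1)}&43&11&1081-66=1015&11\cdot69=759\\
I^{(2)}&46&12&1225-72=1153&12\cdot72=864\\
I^{(3)}&49&14&1378-84=1294&14\cdot69=966
\end{array}
\]
The three ideals can be chosen independently, since
\[
I^{(1)}\supset\Fm^{46}\supset I^{(2)}\supset\Fm^{49}\supset I^{(3)}.
\]
We obtain a family of distinct nestings supported at the origin, of dimension
\[
759+864+966=2589>2\cdot1294.
\]
Lemma \ref{lem:criterion} applies.
\end{proof}

Appending further lengths to $\ud$ preserves reducibility. Indeed, any nesting can be extended by adding reduced points, so the forgetful morphism is surjective. Hence reducible examples exist for every $r\geqslant3$.

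\begin{remark}
The choice of three steps is explained by orders of magnitude. For large $k$, the smoothable component has dimension about $k^2$. A single 2-step ideal contributes at most about $k^2/3$ to \eqref{eq:D}, which is borderline for $r=3$. Lemma \ref{lem:3step} with $a$ close to $k/4$ gives about $3k^2/8$ parameters for each ideal, and $3\cdot\frac38>1$. We have not tried to minimise the lengths.
\end{remark}

\section{Generically non-reduced components}\label{sec:nonred}

Here $n$ is again arbitrary. Recall that a finite scheme over a field of characteristic zero is reduced if and only if it is geometrically reduced, if and only if it is \'etale.

\begin{theorem}\label{thm:nonred}
If $\Hilb^{\ud}\BA^n$ is reducible, then $G=\Hilb^{(1,\ud)}\BA^n$ has a generically non-reduced irreducible component.
\end{theorem}

\begin{proof}
Put $d_0=1$, and write the nestings in $G$ as $Z^{(0)}\subset\cdots\subset Z^{(r)}$. The scheme $G$ surjects onto $\Hilb^{\ud}\BA^n$, so it is reducible. It therefore has a generic point $\xi$ at which $Z^{(r)}_\xi$ is non-reduced. Let $s$ be the least index such that $Z^{(s)}_\xi$ is non-reduced. Then $s\geqslant1$, and we put $m=d_{s-1}$. The plan is to choose the subschemes below $Z^{(s)}$ anew, so that $Z^{(0)}$ lands on a non-reduced point of $Z^{(s)}$.

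Let $H=\Hilb^{(d_s,\ldots,d_r)}\BA^n$, and let $\OZ\to H$ be the universal subscheme of length $d_s$. Let
\[
T\subset\OZ\times_H\cdots\times_H\OZ\qquad(m\text{ factors})
\]
be the open subscheme where the $m$ points $p_1,\ldots,p_m$ are pairwise distinct. There are two morphisms
\[
G\xleftarrow{\ \rho\ }T\xrightarrow{\ \pi\ }H.
\]
The projection $\pi$ is flat with finite fibres, because $\OZ\to H$ is finite and flat. The morphism $\rho$ completes a nesting by setting $Z^{(j)}=\{p_1,\ldots,p_{d_j}\}$ for $j<s$.

The morphism $\rho$ is an \'etale cover of the open subscheme $G^\circ\subset G$ over which $Z^{(s-1)}$ is \'etale. Indeed, \'etale locally on $G^\circ$, the family $Z^{(s-1)}$ is a disjoint union of $m$ sections, and each flat subfamily $Z^{(j)}$ with $j<s$ is the union of $d_j$ of them. A lift to $T$ is then one of the finitely many numberings of the sections compatible with these unions.

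Since $\xi\in G^\circ$, we can choose $t\in T$ with $\rho(t)=\xi$. Put $\eta=\pi(t)$. By (F), applied to $\rho$ and then to $\pi$, the point $\eta$ is generic in $H$. By (F) again, every point of the fibre $T_\eta$ is generic in $T$.

The geometric fibre $\OZ_{\bar\eta}$ agrees with $Z^{(s)}_\xi$ after a field extension. So it is non-reduced, and it has at least $m$ points, since $Z^{(s)}_\xi$ contains the reduced scheme $Z^{(s-1)}_\xi$. Choose $m$ distinct points of $\OZ_{\bar\eta}$, the first of which is non-reduced. They define a point of $T_{\bar\eta}$ whose local ring is the tensor product of their local rings, and hence is non-reduced. It follows that $T_\eta$ is non-reduced at some point $t'$.

The ring $\OO_{T,t'}$ has the non-reduced quotient $\OO_{T_\eta,t'}$, so it is not a field. Put $\xi'=\rho(t')$, which is a generic point of $G$ by (F). As $\rho$ is \'etale, the maximal ideal of $\OO_{G,\xi'}$ generates that of $\OO_{T,t'}$, and so it is non-zero. Thus the Artinian local ring $\OO_{G,\xi'}$ is non-reduced.
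\end{proof}

Combining Theorem \ref{thm:nonred} with Theorems \ref{thm:five} and \ref{thm:three} completes the proofs of Theorems \ref{A} and \ref{B}.

\begin{corollary}\label{cor:nonred}
For each sequence $\ud$ in Theorem \ref{A}, and for $\ud=(1015,1153,1294)$, the scheme $\Hilb^{(1,\ud)}\BA^2$ has a generically non-reduced irreducible component.\qed
\end{corollary}

\end{document}
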